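# ALLOYS AND SUBFACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given II₁ factors $N\subseteq M$, we ask when $M$ is the tensor product of $N$ and a finite dimensional C\*-algebra, with a twisted multiplication. Every subfactor of index $n$ turns out to be a strict alloy with $\mathbb C^n$. Our main result is that, for an extremal subfactor of index $d\ge 12$, every finite dimensional Markov inclusion of index $d$ sits in the ultrapower as a non-degenerate commuting square. In particular Popa's problem on orthonormal bases of unitaries has an affirmative answer, up to an arbitrarily small error, in every integer index $\ge 12$. We also settle Exel's question on the blends arising from commuting squares.

## 1. Introduction

Let a finite group $G$ act outerly on a II₁ factor $N$, let $M=N\rtimes G$, and let $B=\mathbb CG\subseteq M$. The subalgebras $N$ and $B$ fit together in two ways. First, the multiplication map $N\otimes B\to M$ is bijective; in the terminology of Exel [E], the triple $(N,B,M)$ is a *strict C\*-alloy*. Second, they are *orthogonal*, meaning that $E_N(b)=\tau(b)1$ for all $b$ in $B$.

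Exel showed that a strict alloy with $B=\mathbb C^2$, admitting a faithful conditional expectation, is a crossed product by $\mathbb Z_2$, and he asked what happens for $\mathbb C^n$. For II₁ factors his result amounts to Goldman's theorem [G] on subfactors of index two. We begin by showing that, among II₁ factors, the strict alloys with $\mathbb C^n$ are exactly the subfactors of index $n$.

The real question is therefore whether an alloy may be made orthogonal. An orthogonal copy of $\mathbb C^n$ provides an orthonormal basis $1,u,\dots,u^{n-1}$ of unitaries, so one runs into Popa's problem [P3, §3.5]: does every irreducible subfactor of integer index have an orthonormal basis of unitaries? The answer is affirmative for regular subfactors [BG], [CKP], and for certain subfactors of depth two [BB]. Such arguments rely on a large normalizer or on large relative commutants. For subfactors with principal graph $A_\infty$, even one unitary with $E_N(u)=0$ was found only recently, by Cáceres [C], who also proved that for extremal subfactors the scalars of the form $E_N(p)$, with $p$ a projection, depend only on the index.

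Our main result, Theorem 8.4, makes no assumption on the standard invariant, nor does it need the index to be an integer:

> *If $N\subseteq M$ is extremal of index $d\ge12$, then every Markov inclusion $C\subseteq B$ of finite dimensional C\*-algebras with index $d$ embeds in $N^\omega\subseteq M^\omega$ as a non-degenerate commuting square.*

For $d=n$ and $C=\mathbb C$, this says that $M^\omega$ is an orthogonal alloy of $N^\omega$ with any $n$-dimensional C\*-algebra we please. Thus, for any group of order $n$, it has an orthonormal basis of unitaries forming a copy of that group. This is an asymptotic form of Goldman's theorem. We stress that we do not solve Popa's problem inside $M$ itself, and that our estimates do not reach the indices below 12.

The proof is variational. We look for a biunitary connection, in the sense of Ocneanu [O], by maximizing the overlap between a connection and its conjugate. We then show that the second variation rules out every maximum other than an exact solution. Second order conditions have been used in this spirit for Hadamard matrices by Banica and Nechita [BN], and for spin glasses by Subag [S]. Our perturbations spiral outwards along the Jones–Wenzl projections, and were suggested by the shift found by Vergnioux [V] in quantum Cayley trees. The reduction to the graph $A_\infty$ is a variant of Popa's constructions in [P1] and [P2].

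In the last section we turn to the main question left open in [E], namely whether the basic constructions associated to a commuting square always form a blend. They do when the smallest algebra is $\mathbb C$ and the state is a trace. In general they do not, even if all of the algebras are commutative.

## 2. General concepts

We write $\tau$ for the trace of a II₁ factor, $E_N$ for the trace preserving expectation onto $N$, and $\omega$ for a free ultrafilter on $\mathbb N$. The subfactor given at the outset is assumed to have separable predual. Recall that $N\subseteq M$, of index $d$, is *extremal* if the traces of $M$ and $N'$ agree on $N'\cap M$. Equivalently, $E_{N'\cap M}(e)=d^{-1}$ for a Jones projection $e\in M$ [PP1]. Irreducible subfactors are extremal.

**2.1. Definition.** Let $B$ be a unital C\*-subalgebra of $M$. Then $(N,B,M)$ is a *strict alloy* if multiplication is a bijection from the algebraic tensor product $N\otimes B$ onto $M$. It is *orthogonal* if moreover $E_N(b)=\tau(b)1$ for all $b\in B$.

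**2.2. Definition.** A *Markov inclusion of index $d$* is a unital inclusion $C\subseteq B$ of finite dimensional C\*-algebras, whose graph is connected and has norm $\sqrt d$, equipped with its Markov trace. An *embedding* of it in $N\subseteq M$ is a trace preserving \*-homomorphism $\iota:B\to M$ with $\iota(C)\subseteq N$. It is a *commuting square* if $E_N\iota=\iota E_C$.

For example, $\mathbb C\subseteq B$ is a Markov inclusion of index $\dim B$.

When $[M:N]=d$, a commuting square is automatically *non-degenerate*, that is, $M=\operatorname{span}\iota(B)N$. Indeed, if $\{b_i\}$ is a Pimsner–Popa basis of $B$ over $C$, then $\sum\iota(b_i)e_N\iota(b_i)^*$ is a projection of trace one.

Embeddings always exist. Fixing the Markov inclusion, let
$$\Delta(N\subseteq M)=\inf_\iota\ \sup_{\|b\|\le1}\ \|E_N\iota(b)-\iota E_C(b)\|_2 .$$

**2.3. Proposition.**

(i) *$\Delta(N^\omega\subseteq M^\omega)=\Delta(N\subseteq M)$, and the infimum is attained in the ultrapower.*

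(ii) *If $P\subseteq M$ is a II₁ subfactor such that $Q=E_N(P)$ is a subfactor of $P$, then $\Delta(N\subseteq M)\le\Delta(Q\subseteq P)$.*

*Proof.* Any embedding is obtained from a fixed one by conjugating first by a unitary in $C'\cap M$ and then by a unitary in $N$. The second conjugation does not affect the supremum. Since unitaries lift from the ultrapower, (i) follows. Point (ii) is clear. ∎

## 3. Strict alloys with $B=\mathbb C^n$

**3.1. Theorem.** *There is a strict alloy $(N,\mathbb C^n,M)$ if and only if $[M:N]=n$. In this case any $n$ projections of trace $1/n$, adding up to $1$, span such an alloy after conjugation by a suitable unitary, which may be taken arbitrarily close to $1$ in norm.*

*Proof.* Given an alloy with minimal projections $p_i$, each $E_N(p_i)$ has full support. So $L^2(M)$ is the orthogonal sum of the $n$ modules $\overline{p_iN}$, each of dimension one.

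Conversely let $[M:N]=n$, and let $p$ be a projection of trace $1/n$. Then $pL^2(M)$ has dimension one over $N$, so $pM=\xi N$, with $E_N(\xi^*\xi)=1$. Write $p=\xi a$, with $a\in N$. Call $p$ *good* if $y\mapsto py$ is a bijection from $N$ to $pM$. This happens exactly when $E_N(p)=a^*a$ is invertible, which is an open condition.

To see that it is also dense, choose an invertible $a'\in N$ near $a$, and put $x=1-p+\xi a'$. Then $x$ is near $1$, and $y\mapsto pxy=\xi a'y$ is a bijection from $N$ to $pM$. Hence
$$M=N\oplus x^{-1}(1-p)M=N\oplus(1-p')M,$$
where $1-p'$ is the range projection of the idempotent $x^{-1}(1-p)x$. So $p'$ is good. Being near $p$, it is conjugate to $p$ by a unitary near $1$.

Therefore the unitaries $v$ for which $vp_iv^*$ is good form a dense open set, for each $i$. Any $v$ in the intersection of these sets gives $M=\bigoplus_i vp_iv^*N$, and we conclude by taking adjoints. ∎

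## 4. Reduction to the Temperley–Lieb case

Let $M_{-1}=N\subseteq M_0=M\subseteq M_1\subseteq\cdots$ be the Jones tower, with $M_k=\langle M_{k-1},e_k\rangle$. Let $\mathcal T_k$ be the algebra generated by $1,e_1,\dots,e_k$, so that $\mathcal T_{-1}=\mathcal T_0=\mathbb C$. We say that $N\subseteq M$ is *Temperley–Lieb* if $N'\cap M_k=\mathcal T_k$ for all $k$. This property passes to ultrapowers.

We shall use Popa's theorem on free independence [P2]: *if $N$ is a II₁ subfactor of a tracial von Neumann algebra $\mathcal M$ with separable predual, there is a unitary $v\in N^\omega$ such that $\mathcal M$ and $v\mathcal Mv^*$ are free with amalgamation over $N'\cap\mathcal M$.*

**4.1. Proposition.** *If $N\subseteq M$ is extremal of index $d$, there is a II₁ factor $P\subseteq M^\omega$ such that $E_{N^\omega}(P)$ is a Temperley–Lieb subfactor of $P$, of index $d$.*

*Proof.* Apply Popa's theorem to the tracial closure $\mathcal M$ of the tower, and put $\mathcal N=vNv^*$ and $\mathcal R=N'\cap\mathcal M$. Let $e_0\in M$ be a Jones projection, and let $\mathcal A_j$ be the von Neumann algebra generated by $\mathcal N$ and $e_0,\dots,e_j$. Denote by $E_k$ the expectation onto $M_k^\omega$, and by $P_k$ the weak closure of $\bigcup_jE_k(\mathcal A_j)$.

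For $j>k$ there is a projection $f\in\mathcal T_{2j-k}$, commuting with $M_k$, such that $fxf=E_k(x)f$ for all $x\in M_j^\omega$ [PP2]. Then $\tau(f)E_k(x)E_k(y)=E_k(fxfyf)$, so each $P_k$ is an algebra. Clearly $E_{k-1}(P_k)=P_{k-1}$.

The algebra generated by $1,e_0,\dots,e_j$ is spanned by $\mathcal T_j$ and $\mathcal T_je_0\mathcal T_j$. By extremality it is mapped into $\mathcal T_j$ by $E_{\mathcal R}$, and so is $\mathcal N\vee\mathcal T_j$. Freeness then gives $E_{\mathcal R}(\mathcal A_j)\subseteq\mathcal T_j$.

The relative commutant of $\mathcal N$ in $(\mathcal N\bar\otimes\mathcal R)*_{\mathcal R}\mathcal M$ is $\mathcal R$ [IPP, 1.1]. Hence the expectation onto the commutant of $\mathcal N$ maps $\mathcal A_j$ into $\mathcal T_j$. This expectation commutes with $E_k$, so
$$\mathcal N'\cap P_k\subseteq\mathcal T_k .$$

In particular $P_{-1}\subseteq P_0$ are II₁ factors. Their index is at most $d$ by the Pimsner–Popa inequality, and at least $d$ because $e_0\in P_0$. Their tower is then generated by $P_0$ and the $e_k$, so its $k$-th term lies in $P_k$. We may take $P=P_0$. ∎

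## 5. Connections

From now on $N\subseteq M$ has index $d>4$, and a Markov inclusion $C\subseteq B$ of index $d$ is embedded in it. We write
$$\delta=\sqrt d=q+q^{-1},\qquad 0<q<1 .$$

We use the following letters for bimodules:

- $X$ stands for either ${}_NL^2(M)_M$ or ${}_ML^2(M)_N$;
- $Y$ stands for either ${}_CL^2(B)_B$ or ${}_BL^2(B)_C$;
- $H$ stands for either $H_0={}_CL^2(N)_N$ or $H_1={}_BL^2(M)_M$.

Juxtaposition denotes the relative tensor product, so that in a word $Y^aHX^b$ the meaning of $H$ determines that of all other letters. A *morphism* is a bounded bimodule map.

Let $\cup:L^2(N)\to XX$ be $\delta^{1/2}$ times the inclusion. Let $\cup:L^2(M)\to XX$ be the map $x\mapsto\delta^{-1/2}\sum xm_i\otimes m_i^*$, where $\{m_i\}$ is a Pimsner–Popa basis. Define cups for $Y$ in the same way, and put $\cap=\cup^*$. These maps satisfy the zigzag identities, and $\cap\cup=\delta$. We use them to *bend* or *close* strands, and we write $\operatorname{tr}_k$ for the operation of closing the last $k$ strands of type $X$.

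For each vertex $z$ of the graph of $C\subseteq B$, choose a minimal projection $e_z$ in the corresponding summand. Put $\mu_z=\tau(e_z)$ for the vertices of $C$, and $\mu_z=\delta\tau(e_z)$ for those of $B$. The sum of the weights over the neighbors of $z$, counted with multiplicity, is then $\delta\mu_z$.

For a word $W$, let $\operatorname{Tr}_z$ be the Murray–von Neumann trace on the endomorphisms of the right module $e_zW$, multiplied by $\delta$ if the algebra acting on the right is $M$. Set
$$\operatorname{Tr}(f)=c\sum_z\mu_z\operatorname{Tr}_z(f|_{e_zW}),\qquad\langle f,g\rangle=\operatorname{Tr}(g^*f),$$
where $c^{-1}=\sum\mu_z^2$, the sum being over the vertices of either algebra. The symbol $\|\cdot\|$, applied to a morphism, will refer to this inner product.

The usual rules of the calculus of graphs and subfactors (cf. [J]) apply:

- $\operatorname{Tr}$ is a faithful trace, and $\operatorname{Tr}(1_H)=1$.
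- $\operatorname{Tr}$ is unchanged by closing the last $X$ or the first $Y$. Hence bending these strands preserves inner products.
- For an endomorphism $y$ of $Y^a$, the number $\operatorname{Tr}(y):=\operatorname{Tr}(y\otimes1_H)$ is the sum of the diagonal entries of $y$, a path from $z$ to $z'$ having weight $c\mu_z\mu_{z'}$. It is therefore also unchanged by closing the last strand of $y$.

Let $p_k$ be the Jones–Wenzl projection on $Z^k$, where $Z$ is $X$ or $Y$, and let $Z_k$ be its range [W]. Its trace $d_k$ satisfies
$$\delta d_k=d_{k+1}+d_{k-1},\qquad d_k/d_{k+1}\le q,\qquad d_k/d_{k+1}\to q .$$
Closing $m$ strands at either end of $p_k$ gives $(d_k/d_{k-m})p_{k-m}$. Moreover $ZZ_k=Z_{k+1}\oplus j(Z_{k-1})$, where $j$ is the isometry
$$j=(d_{k-1}/d_k)^{1/2}(1\otimes p_k)(\cup\otimes1).$$
There is a mirror decomposition of $Z_kZ$.

Let $\mathcal F_k$ be the space of morphisms $f:Y^kH\to HX^k$ with $f=p_kfp_k$. We call such an $f$ *unitary* if it is a unitary from $Y_kH$ to $HX_k$. Unitaries exist, since both modules have dimension $d_k\mu_z$ at each vertex $z$.

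For morphisms $f:Y^kH\to HX^k$ and $g:Y^lH\to HX^l$, put
$$f\cdot g=(f\otimes1_{X^l})(1_{Y^k}\otimes g),\qquad \bar f=(\cap^{(k)}\otimes1)(1_{Y^k}\otimes f^*\otimes1_{X^k})(1\otimes\cup^{(k)}),$$
where $\cap^{(k)}$ and $\cup^{(k)}$ are nested caps and cups. Conjugation is an anti-unitary involution preserving $\mathcal F_k$, and $\overline{f\cdot g}=\bar g\cdot\bar f$. If $y$ is an endomorphism of $Y^k$, then $\overline{fy}=\bar f\bar y$, where $\bar y$ is the reflection of $y$. Here $\operatorname{Tr}\bar y=\overline{\operatorname{Tr}y}$ and $\bar p_k=p_k$, and likewise on the side of $X$.

For $v\in\mathcal F_1$, the zigzag identity gives
$$(v^*\otimes1_X)(1_H\otimes\cup)=(1_Y\otimes\bar v)(\cup\otimes1_H).\tag{5.1}$$

**5.2. Lemma.** *If $v\in\mathcal F_1$, $f\in\mathcal F_k$ and $g\in\mathcal F_{k-1}$, then*
$$\langle j^*(v\cdot f)j,\,g\rangle=\frac{d_{k-1}}{d_k}\langle f,\bar v\cdot g\rangle .$$
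*The same holds with both products reversed and $j$ replaced by its mirror image.*

*Proof.* By the adjoint of (5.1), the morphism $(1_H\otimes\cap\otimes1)(v\cdot f)(\cup\otimes1)$ is obtained by closing the first strand of $(\bar v^*\otimes1)f$. Its inner product with $g$ is therefore $\langle f,\bar v\cdot g\rangle$. The second statement follows by conjugation. ∎

**5.3. Definition.** A *connection* is a pair $u=(u_0,u_1)$ of unitaries $u_i:YH_i\to H_{1-i}X$. Its *conjugate* is the pair $\bar u=(\overline{u_1},\overline{u_0})$, and its *defect* is the number $\eta\ge0$ given by
$$\delta\eta^2=\|u_0-\overline{u_1}\|^2=\|u_1-\overline{u_0}\|^2 .$$

In products we shall write $u$ or $\bar u$ for whichever component fits.

**5.4. Proposition.** *If there is a connection with defect zero, then $\Delta(N\subseteq M)=0$.*

*Proof.* The map $u_0:B\otimes_CL^2(N)\to L^2(M)$ has the form $b\otimes x\mapsto bmx$, with $m\in C'\cap M$. Since it is isometric, $E_N(m^*bm)=E_C(b)$ for all $b$. Its adjoint is $x\mapsto\sum b_i\otimes E_N(m^*b_i^*x)$, where $\{b_i\}$ is a basis of $B$ over $C$. Hence
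$$\overline{u_0}(x)=\sum_{i,l}E_C(b_i)E_N(m^*b_i^*xm_l)m_l^*=m^*x .$$
As $\overline{u_0}=u_1$, the element $m$ is unitary, and $b\mapsto m^*bm$ is a commuting square. ∎

## 6. Two towers of unitaries

Fix a connection $u$ with defect $\eta$. If $\eta=0$, the powers of $u$ restrict to unitaries in $\mathcal F_k$. In general we construct approximate substitutes for them, one growing at each end.

**6.1. Lemma.** *Let $W:Y_{k+1}H\oplus Y_{k-1}H\to HX_{k+1}\oplus HX_{k-1}$ be a unitary morphism, with blocks $W_{\pm\pm}$. There is a unitary $T\in\mathcal F_{k+1}$ such that $T^*W_{++}\ge0$ and*
$$d_{k+1}-\langle W_{++},T\rangle\ \le\ d_{k-1}-\operatorname{Re}\langle W_{--},T'\rangle$$
*for every unitary $T'\in\mathcal F_{k-1}$.*

*Proof.* Since the endomorphism algebras are finite, the polar part of $W_{++}$ extends to a unitary $T$. We have
$$1-|W_{++}|^2=W_{-+}^*W_{-+},\qquad 1-|W_{--}^*|^2=W_{-+}W_{-+}^*,$$
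so $\operatorname{Tr}(1-|W_{++}|)=\operatorname{Tr}(1-|W_{--}^*|)$. Finally $\operatorname{Re}\langle W_{--},T'\rangle\le\operatorname{Tr}|W_{--}^*|$. ∎

Put $L_0=V_0=1_{H_0}$ and $L_1=u_0$, $V_1=u_1$. Let $L_{k+1}$ be obtained by applying the Lemma to $W=u\cdot L_k$, and let $V_{k+1}$ be obtained by applying it to $W=V_k\cdot u$. Define $\alpha_k,\beta_k\ge0$ and $\gamma_k\in\mathbb R$ by
$$\langle u\cdot L_{k-1},L_k\rangle=d_k(1-\tfrac12\alpha_k^2),\qquad \langle V_{k-1}\cdot u,V_k\rangle=d_k(1-\tfrac12\beta_k^2),$$
$$\operatorname{Re}\big\langle p_k(V_{k-1}\cdot u),\,p_k(V_{k-1}\cdot\bar u)\big\rangle=d_k(1-\tfrac12\gamma_k).$$
These three sequences are bounded.

**6.2. Proposition.** *For $k\ge2$ one has that*

(i) $\alpha_k\le q\eta/(1-q)$,

(ii) *$\gamma_k+q^2\beta_{k-1}^2\ge0$, and* $\ \beta_{k+1}\le q\big(\beta_k+(\gamma_k+q^2\beta_{k-1}^2)^{1/2}\big)$.

*Proof.* We treat both towers at once. Let $T_k$ be $L_k$ or $V_k$, and let $\varepsilon_k$ be $\alpha_k$ or $\beta_k$ accordingly. Let $a_k$ and $b_k$ be the products of $T_{k-1}$ with $u$ and with $\bar u$, on the relevant side, composed on the left with $p_k$.

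Since $u$ and $T_{k-1}$ are unitary, $\|a_k\|^2=d_k$. Hence
$$\|a_k-T_k\|^2=d_k\varepsilon_k^2 .\tag{6.2.1}$$
Write $\|b_k\|^2=d_k(1+\nu_k)$ and $\operatorname{Re}\langle a_k,b_k\rangle=d_k(1-\frac12g_k)$, so that $\|a_k-b_k\|^2=d_k(g_k+\nu_k)$. By (6.1) with $T'=T_{k-1}$, and by (5.2),
$$\varepsilon_{k+1}^2\le2q^2\big(1-d_k^{-1}\operatorname{Re}\langle T_k,b_k\rangle\big)=q^2\big(d_k^{-1}\|T_k-b_k\|^2-\nu_k\big).$$
The triangle inequality then gives
$$\varepsilon_{k+1}^2\le q^2\big(\varepsilon_k^2+2\varepsilon_k(g_k+\nu_k)^{1/2}+g_k\big).\tag{6.2.2}$$

For the first tower and any $v,w\in\mathcal F_1$, closing $k-1$ strands of $p_k$ gives
$$\langle p_k(v\cdot L_{k-1}),p_k(w\cdot L_{k-1})\rangle=\operatorname{Tr}\big(p_k(vw^*\otimes1)\big)=\frac{d_k}\delta\langle v,w\rangle .$$
So $\nu_k=0$ and $g_k=\eta^2$. Thus $\alpha_{k+1}\le q(\alpha_k+\eta)$, and (i) follows because $\alpha_1=0$.

For the second tower $g_k=\gamma_k$, and $\|V_{k-1}\cdot\bar u\|^2=\delta d_{k-1}=d_k+d_{k-2}$. By (5.2), the inner product of $j^*(V_{k-1}\cdot\bar u)j$ with $V_{k-2}$ is $d_{k-2}(1-\frac12\beta_{k-1}^2)$. By Cauchy–Schwarz, the component of $V_{k-1}\cdot\bar u$ with range in $HX_{k-2}$ has squared norm at least $d_{k-2}(1-\beta_{k-1}^2)$. Therefore $\nu_k\le q^2\beta_{k-1}^2$, and (ii) follows from (6.2.2). ∎

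We shall use the second tower through its conjugate $R_k=\overline{V_k}$. Both $L_k$ and $R_k$ have domain $Y^kH_0$.

For a morphism $T:Y^{a'}H_0\to Y^aH_0$, let $\Phi(T)\otimes1_{H_0}$ be its orthogonal projection onto the morphisms of the form $y\otimes1_{H_0}$. The map $\Phi$ commutes with tensoring on the left by $1_Y$, and with composition by morphisms between powers of $Y$.

**6.3. Proposition.** *Let $K_k=\Phi\big(R_k^*(\bar u\cdot R_{k-1})\big)$. Then $\Phi(R_k^*R_k)=p_k$, and*
$$\operatorname{Re}\big\langle u\cdot L_{k+1},\,L_{k+2}(K_k\otimes1)\big\rangle\ \ge\ d_{k+2}\big(1-\tfrac12(\alpha_{k+2}+\beta_k)^2\big).$$

*Proof.* For an endomorphism $y$ of $Y^k$ we have
$$\langle R_ky,R_k\rangle=\langle V_k,V_k\bar y\rangle=\operatorname{Tr}(p_ky),$$
which proves the first statement. So $y\mapsto R_ky$ is isometric on the morphisms with $y=p_ky$. By Bessel's inequality and the conjugate of (6.2.1),
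$$\|K_k-p_k\|^2\le\|p_k(\bar u\cdot R_{k-1})-R_k\|^2=d_k\beta_k^2 .$$
Also $K_k=p_kK_k$ and $\operatorname{Tr}K_k=d_k(1-\frac12\beta_k^2)$.

Put $L=L_{k+2}$, $a=p_{k+2}(u\cdot L_{k+1})$ and $b=L(K_k\otimes1)$. Closing the last two strands of $p_{k+2}$, we get
$$\langle L,b\rangle=d_{k+2}(1-\tfrac12\beta_k^2),\qquad\|b-L\|^2\le d_{k+2}\beta_k^2 .$$
Since $\langle a,L\rangle=d_{k+2}(1-\frac12\alpha_{k+2}^2)$ and $\|a-L\|^2=d_{k+2}\alpha_{k+2}^2$, the result follows from the identity
$$\langle a,b\rangle=\langle a,L\rangle+\langle L,b\rangle-\|L\|^2+\langle a-L,b-L\rangle .\qquad∎$$

## 7. Random perturbations

In this section we assume that $N\subseteq M$ is Temperley–Lieb. Consequently $p_kxp_{k'}=0$ for every morphism $x:X^{k'}\to X^k$ with $k\ne k'$, while $p_kxp_k\in\mathbb Cp_k$.

Let $W$ and $W'$ be words. A *pair of level $k$* consists of morphisms
$$P:Y^{a+2}H_0\to WX^k,\qquad Q:Y^aH_0\to W'X^k,$$
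such that $(1\otimes p_k)Q=Q$. For a morphism $s:H_0\to Y^2H_0$, put
$$[P,Q]=\operatorname{tr}_k\big(P(1_{Y^a}\otimes s)Q^*\big):W'\to W .$$

**7.1. Proposition.** *Given finitely many pairs and $\varepsilon>0$, there is a random $s$, taking finitely many values, with the following property. If $(P,Q)$ and $(P',Q')$ are two of these pairs, with the same $W$ and $W'$ and with levels $k$ and $k'$, then the mean of $\langle[P,Q],[P',Q']\rangle$ is within $\varepsilon$ of*
$$\begin{cases}d_k^{-1}\operatorname{Tr}\big((\Phi(Q^*Q')\otimes1)\,P'^*P\big),&\text{if }k=k',\\[2pt]0,&\text{otherwise.}\end{cases}$$

*Proof.* Bend the last $k$ strands of $P$ and $Q$, obtaining $\hat P:Y^{a+2}H_0X^k\to W$ and $\hat Q:Y^aH_0X^k\to W'$. Omitting identity factors, we have $[P,Q]=\hat Ps\hat Q^*$. So the inner product in question is
$$\operatorname{Tr}(\hat P'^*\hat P\,sTs^*),\qquad T=\hat Q^*\hat Q'.$$

The orthogonal projection of $T$ onto the span of the morphisms $y\otimes1_{H_0}\otimes x$ vanishes if $k\neq k'$, because $T=p_kTp_{k'}$. If $k=k'$ it has the form $y\otimes1\otimes p_k$. Pairing it with morphisms of the same form gives $y=d_k^{-1}\Phi(Q^*Q')$.

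Now let $\hat H=H_0\oplus Y^2H_0$, and view $T$ as a morphism from $Y^{a'}\hat HX^{k'}$ to $Y^a\hat HX^k$. The unitary group of $\operatorname{End}(\hat H)$ acts by conjugation on the Hilbert completion of the space of such morphisms. The algebra $\operatorname{End}(\hat H)$ is a direct sum, over the vertices of $C$, of amplifications of $N$. So the fixed vectors are spanned by the morphisms $y\otimes1_{\hat H}\otimes x$.

At each vertex, $Y^2H_0$ has $d$ times the dimension of $H_0$. The projection of $T$ onto the fixed vectors is therefore $(1+d)^{-1}y\otimes1_{\hat H}\otimes p_k$, or zero if $k\ne k'$. By the mean ergodic theorem it is approximated by the mean of $STS^*$, for a random unitary $S$ taking finitely many values, simultaneously for all of our $T$'s.

Let $s$ be $(1+d)^{1/2}$ times the corner of $S$ mapping $H_0$ to $Y^2H_0$. The mean of $sTs^*$ is then close to $y\otimes1\otimes p_k$, or to zero. Unbending the strands gives the result. ∎

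We shall write $\mathbb E$ for the limiting values provided by (7.1). Our perturbations are
$$z_k=[L_{k+1},\,jR_{k-1}]\in\operatorname{End}(HX),\qquad k\ge2 .$$
Here $L_{k+1}$ and $jR_{k-1}$ are viewed as maps into $HXX_k$, so this is a pair of level $k$. The meaning of $H$ alternates with $k$. We also put $h=\frac12(u\bar u^*+\bar uu^*)$.

**7.2. Proposition.** *One has that*

(i) $\mathbb E\langle hz_k,z_k\rangle=\dfrac{d_{k+1}}{d_k}\big(1-\tfrac12\eta^2\big)$,

(ii) $\mathbb E\langle z_kh,z_k\rangle=\dfrac{d_{k+1}}{d_k}\big(1-\tfrac12\gamma_k\big)$,

(iii) $\operatorname{Re}\mathbb E\langle z_ku,\overline{z_{k+1}^*u}\rangle\ge\dfrac{d_{k+2}}{d_k}\Big(\dfrac{d_{k-1}}{d_{k+1}}\Big)^{1/2}\big(1-\tfrac12(\alpha_{k+2}+\beta_k)^2\big)$.

*Moreover $\mathbb E\langle hz_k,z_l\rangle=\mathbb E\langle z_kh,z_l\rangle=0$ for $l\ne k$, and $\mathbb E\langle z_ku,\overline{z_l^*u}\rangle=0$ for $l\ne k+1$.*

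*Proof.* Write $Q=jR_{k-1}$. By (6.3) we have $\Phi(Q^*Q)=p_{k-1}$. Since $hz_k=[(h\otimes1)L_{k+1},Q]$, the left side of (i) is
$$d_k^{-1}\operatorname{Tr}\big((h\otimes1)p_{k+1}\big)=\frac{d_{k+1}}{d_k}\,\frac{\operatorname{Tr}h}\delta=\frac{d_{k+1}}{d_k}\big(1-\tfrac12\eta^2\big).$$

By (5.1), for every $v\in\mathcal F_1$,
$$(v^*\otimes1)Q=(d_{k-1}/d_k)^{1/2}\big(1_Y\otimes p_k(\bar v\cdot R_{k-1})\big)(\cup\otimes1).\tag{7.2.1}$$
Bending and conjugation preserve real parts of inner products. So (7.2.1), applied to $v=u$ and $v=\bar u$, yields
$$\operatorname{Tr}\big(Q^*(h\otimes1)Q\big)=d_{k-1}(1-\tfrac12\gamma_k).$$
Since $z_kh=[L_{k+1},(h\otimes1)Q]$, the left side of (ii) is
$$d_k^{-1}\operatorname{Tr}\Big(\big(\Phi(Q^*(h\otimes1)Q)\otimes1\big)p_{k+1}\Big).$$
Closing the last two strands of $p_{k+1}$ proves (ii).

As for (iii), we have $z_ku=[L_{k+1},Q_1]$, where $Q_1=(u^*\otimes1)Q$ is given by (7.2.1). Next consider $u^*z_{k+1}$. The projection $p_{k+1}$ occurring in $j^*$ may be moved around the closed strands, and it is then absorbed by $L_{k+2}$. The remaining cap is removed by a zigzag:
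$$(u^*z_{k+1}\otimes1_X)(1_H\otimes\cup)=(d_k/d_{k+1})^{1/2}\operatorname{tr}_k\big((u^*\otimes1)L_{k+2}(1\otimes s)R_k^*\big).$$
By the definition of conjugation, $\overline{z_{k+1}^*u}=[P',Q']$, where
$$P'=(\cap\otimes1)\big(1_Y\otimes(u^*\otimes1)L_{k+2}\big),\qquad Q'=(d_k/d_{k+1})^{1/2}\,1_Y\otimes R_k .$$
This is a pair of level $k$, and
$$P'^*L_{k+1}=\big(1_Y\otimes L_{k+2}^*(u\cdot L_{k+1})\big)(\cup\otimes1),$$
$$\Phi(Q_1^*Q')=(d_{k-1}/d_{k+1})^{1/2}(\cap\otimes1)(1_Y\otimes K_k^*).$$
In the formula of (7.1) this cup and this cap close the first strand. Hence
$$\mathbb E\langle z_ku,\overline{z_{k+1}^*u}\rangle=d_k^{-1}(d_{k-1}/d_{k+1})^{1/2}\big\langle u\cdot L_{k+1},L_{k+2}(K_k\otimes1)\big\rangle,$$
and (iii) follows from (6.3).

Finally, we have seen that $z_k$, $hz_k$, $z_kh$ and $z_ku$ have level $k$, while $\overline{z_l^*u}$ has level $l-1$. This proves the last statement. ∎

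## 8. Orthogonal alloys and commuting squares

We may now show that a connection of minimal defect is exact.

**8.1. Theorem.** *Let $N\subseteq M$ be Temperley–Lieb, of index $d\ge12$. If a connection $u$ minimizes the defect, then its defect is zero.*

*Proof.* Consider the symmetric complex bilinear form $(v,w)\mapsto\langle v,\bar w\rangle$, summed over both components. By hypothesis $u$ maximizes
$$\operatorname{Re}\langle u,\bar u\rangle=2\delta(1-\tfrac12\eta^2).$$
If $g$ is a self-adjoint element of $\operatorname{End}(H_0X)\oplus\operatorname{End}(H_1X)$, then $e^{itg}u$ is a connection. The second derivative at $t=0$ gives
$$\operatorname{Re}\langle gu,\overline{gu}\rangle+\operatorname{Tr}(g^2h)\ge0 .$$
Taking the mean of the cases $g=z+z^*$ and $g=iz-iz^*$, we obtain, for every $z$,
$$-2\operatorname{Re}\langle zu,\overline{z^*u}\rangle\le\langle hz,z\rangle+\langle zh,z\rangle .$$

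Apply this to $z=\sum_{k=2}^\ell(-1)^kz_k$, and average over $s$. By (7.2),
$$\sum_{k=2}^{\ell-1}\frac{d_{k+2}}{d_k}\Big(\frac{d_{k-1}}{d_{k+1}}\Big)^{1/2}\big(2-(\alpha_{k+2}+\beta_k)^2\big)\ \le\ \sum_{k=2}^\ell\frac{d_{k+1}}{d_k}\big(2-\tfrac12\eta^2-\tfrac12\gamma_k\big).$$
The coefficients on both sides tend to $q^{-1}$. Let $\mathbf m$ be the limit of Cesàro means along $\omega$, which is a shift invariant state on $\ell^\infty$. Dividing by $\ell$, and using $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$, we get
$$\eta^2+\mathbf m(\gamma)\le4\,\mathbf m(\alpha^2)+4\,\mathbf m(\beta^2).\tag{8.2}$$

Put $\kappa=(q^{-1}-1)^2$. By (6.2.i) we have $\mathbf m(\alpha^2)\le\eta^2/\kappa$. By (6.2.ii) and Minkowski's inequality,
$$(1-q)\,\mathbf m(\beta^2)^{1/2}\le q\big(\mathbf m(\gamma)+q^2\mathbf m(\beta^2)\big)^{1/2},$$
which is to say that
$$\mathbf m(\gamma)\ge(\kappa-q^2)\,\mathbf m(\beta^2).\tag{8.3}$$

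Since $d\ge12$, we have $q^{-1}\ge\sqrt3+\sqrt2>3.1$, and hence $\kappa-q^2>4$. Then (8.2) and (8.3) give $\eta^2\le4\eta^2/\kappa$, so $\eta=0$. ∎

This brings us to our main result.

**8.4. Theorem.** *Let $N\subseteq M$ be an extremal subfactor of index $d\ge12$, and let $C\subseteq B$ be a Markov inclusion of index $d$. Then $\Delta(N\subseteq M)=0$, and $C\subseteq B$ embeds in $N^\omega\subseteq M^\omega$ as a non-degenerate commuting square.*

*Proof.* Let $Q\subseteq P$ be the Temperley–Lieb inclusion given by (4.1), and embed $C\subseteq B$ in it. All connections are obtained from a fixed one by multiplying by unitaries, and these lift from the ultrapower. So a minimizing sequence of connections for $Q\subseteq P$ defines a connection of minimal defect for $Q^\omega\subseteq P^\omega$.

By (8.1) and (5.4), we have $\Delta(Q^\omega\subseteq P^\omega)=0$. The result now follows from (2.3). ∎

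**8.5. Corollary.** *For a subfactor $N\subseteq M$ of integer index $n\ge12$, the following are equivalent:*

(i) *$N\subseteq M$ is extremal;*

(ii) *every C\*-algebra $B$ of dimension $n$ embeds in $M^\omega$ so that $(N^\omega,B,M^\omega)$ is an orthogonal alloy;*

(iii) *every group of order $n$ has a unitary representation in $M^\omega$ which is an orthonormal basis over $N^\omega$;*

(iv) *$M^\omega$ has an orthonormal basis of unitaries over $N^\omega$.*

*In this case, for every $\varepsilon>0$, there is a strict alloy $(N,\mathbb C^n,M)$ whose minimal projections satisfy $\|E_N(p_i)-1/n\|_2<\varepsilon$.*

*Proof.* To get (ii) from (i), apply (8.4) to $\mathbb C\subseteq B$. Taking $B$ to be a group algebra gives (iii), and hence (iv).

Let $\{u_i\}$ be a basis as in (iv), and let $x\in N'\cap M$. The element $n^{-1}\sum u_ixu_i^*$ does not depend on the basis, and it equals $\tau_{N'}(x)1$. Applying $\tau$ gives (i).

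The last statement follows from (8.4) and (3.1). ∎

Subfactors built from finite dimensional commuting squares may be treated in the same way.

**8.6. Corollary.** *Let $N\subseteq M$ be extremal of index $d\geq12$. Let $Q\subseteq P$ be II₁ factors such that $P$ is generated by an increasing sequence of finite dimensional subalgebras $B_k$, with each $E_Q(B_k)\subseteq B_k$ a Markov inclusion of index $d$. Then there is a trace preserving embedding $\iota:P\to M^\omega$ with $E_{N^\omega}\iota=\iota E_Q$.*

*Proof.* By (8.4) there are embeddings $\iota_k:B_k\to M$ for which the supremum in the definition of $\Delta$ is less than $1/k$. Put $\iota(x)=(\iota_k(x))_k$ for $x\in\bigcup B_k$, and extend by continuity. ∎

For example, $R\subseteq R\rtimes G$ sits in the ultrapower of every extremal subfactor of index $|G|\ge12$.

**8.7. Question.** Does (8.4) hold for $4<d<12$? May one dispense with the ultrapower?

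An affirmative answer to both parts would solve Popa's problem in full.

## 9. The blend question

Let $A$ be a unital C\*-algebra with unital subalgebras $B$, $C$ and $D=B\cap C$. Let $E:A\to B$ and $F:A\to C$ be commuting conditional expectations, and put $G=EF$. Let $\lambda$ be the representation of $A$ on the Hilbert $D$-module defined by $G$. Let $e$, $f$ and $g$ be the projections induced by $E$, $F$ and $G$. For each of these projections $r$, let $K_r$ be the closed span of $\lambda(A)r\lambda(A)$.

Exel asks in [E, 10.6] whether $K_e$ and $K_f$ form a C\*-blend with $K_g$, that is, whether $K_eK_f$ spans a dense subspace of $K_g$. By [E, 10.8] this holds if and only if
$$e\lambda(A)f\subseteq K_g .\tag{9.1}$$
He proves it when $G$ has finite index, and when $A$ is commutative and $D=\mathbb C$. If $D=\mathbb C$, then $K_g$ is the algebra of compact operators on the GNS space of the state $G$, and we denote the cyclic vector by $\xi$.

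**9.2. Theorem.** *If $D=\mathbb C$ and $G$ is a trace, then (9.1) holds. In general it fails, even for faithful $G$, and even if either $D=\mathbb C$ or $A$ is commutative.*

*Proof.* Suppose that $G$ is a tracial state, and notice that $G(bc)=G(b)G(c)$ for $b\in B$ and $c\in C$. Let $\{b_i\xi\}$ and $\{c_j\xi\}$ be finite orthonormal sets, with $b_i\in B$ and $c_j\in C$. The vectors $b_ic_j^*\xi$ are then orthonormal, and
$$\langle ac_j\xi,b_i\xi\rangle=\langle a\xi,b_ic_j^*\xi\rangle .$$
By Bessel's inequality $e\lambda(a)f$ is Hilbert–Schmidt, with norm at most $G(a^*a)^{1/2}$. This proves the first statement.

For a counterexample with $D=\mathbb C$, let $A=\mathcal B(\ell^2\otimes\ell^2)$, and let $B$ and $C$ be its two tensor factors. Let $E$ and $F$ be the slice maps given by a faithful normal state on $\mathcal B(\ell^2)$. Choose isometries $v_k$ on $\ell^2$ with pairwise orthogonal ranges, and put
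$$a=\sum_kv_k\otimes v_k^* .$$
Then $a(1\otimes v_k)=v_k\otimes1$. So $e\lambda(a)f$ maps the orthonormal sequence $(1\otimes v_k)\xi$ to the orthonormal sequence $(v_k\otimes1)\xi$, and it is not compact.

For a commutative counterexample, let $\Omega=\{\pm1\}^{\mathbb N}$, with Haar measure, and write the points of $\Omega^2$ as $(x,y)$. Let $A_0$ be the algebra of convergent sequences in $C(\Omega^2)$. Let $B$ and $C$ consist of those sequences depending only on $x$ and only on $y$, respectively. Let $a$ be the bounded sequence whose $k$-th term is $x_ky_k$. Then $a^2=1$, and we let $A$ be the closure of $A_0+A_0a$ in $\ell^\infty(\mathbb N,C(\Omega^2))$.

Define $E$ and $F$ by termwise integration in $y$ and in $x$. For $w\in A_0$, the Riemann–Lebesgue lemma shows that $E(wa)$ and $F(wa)$ tend to zero uniformly. So $E$ and $F$ are faithful commuting expectations from $A$ onto $B$ and $C$. For the same reason,
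$$\int w_kx_k\to0\quad\text{and}\quad\int w_ky_k\to0,\qquad\text{for all }w\in A .$$

An adjointable operator $T$ on our module induces operators $T_k$ on $L^2(\Omega^2)$, with norm at most $\|T\|$. If $T=\lambda(w)g\lambda(w')$, then
$$\langle T_ky_k,x_k\rangle=\Big(\int w_kx_k\Big)\Big(\int w'_ky_k\Big)\to0,$$
and hence the same limit holds for every $T\in K_g$. However, for $T=e\lambda(a)f$ we have $\langle T_ky_k,x_k\rangle=1$ for all $k$. So (9.1) fails. ∎
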